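\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Josephson vortex sawtooth oscillations:\\
single plasmon recoil effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the quantum motion of a vortex driven by a constant current along a uniform Josephson junction in a thin film. We prove that the Bloch--type oscillations attributed to single Cooper pair tunneling cannot occur in such a junction. We show that the velocity nevertheless oscillates, because the vortex recoils from plasmons that it emits one at a time at regular intervals. We obtain the frequency, the amplitude, the wave form and the line width of this motion. The velocity amplitude exceeds the pair tunneling prediction by a factor $\kappa\sim\frac12\ln(j_c/j)$, and the frequency is lower by the same factor.

\bigskip
\noindent PACS numbers: 74.50.+r, 05.45.Yv
\bigskip

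A discrete quantum process can convert a constant current into a periodic signal, as it does in small tunnel junctions \cite{small}. Bloch oscillations of Josephson vortices have been studied in arrays, where the lattice supplies an energy band \cite{fazio,seidov}. Mints and Snapiro \cite{ms} proposed that a vortex in a uniform thin film junction needs no lattice, its velocity being reversed periodically by the tunneling of one Cooper pair. The classical theory of nonlocal junctions gives instead a steady motion at weak bias, limited by Cherenkov radiation \cite{cher,silin,sheikh}. Oscillations without a lattice are known for mobile impurities in quantum liquids. They result either from a periodic dispersion law \cite{gk} or from recoil. In the latter case an ion in helium \cite{bowley}, or any weakly coupled particle \cite{gamayun,lych}, is accelerated to the Landau critical velocity, emits excitations and starts again. The idea of a recoil sawtooth belongs to these works.
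\par
In this Letter we return to the model of Ref.~\cite{ms} and determine the quantum motion of the vortex. We first exclude the pair tunneling oscillations by a rigorous inequality. We then calculate the rate of plasmon emission and find that its steep growth with velocity makes the emission periodic. Unlike the threshold oscillations of Refs.~\cite{bowley,gamayun,lych}, this happens far above the Landau velocity, and the size of the recoil is set by the bias. The rate is the leading term of an asymptotic expansion, whose corrections we estimate but do not bound rigorously. The resulting kinetic problem is solved exactly.
\par
Let us consider a film whose thickness $d$ is small compared with the London length $\lambda$. It contains a junction with the critical current density $j_c$ and the specific capacity $C$. As in Ref.~\cite{ms}, we omit resistive currents and assume that the vortex size $l_J=c\Phi_0/16\pi^2\lambda^2j_c$ is much less than $\lambda^2/d$. The temperature is zero. We measure length in units of $l_J$, time in units of $\omega_p^{-1}=(\hbar C/2ej_c)^{1/2}$, and action in units of $\hbar$. The nonlocal equation for the phase difference $\varphi$ \cite{nonlocal} follows from the Lagrangian
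\begin{equation}
{\cal L}=\frac{1}{4\pi g}\int\Bigl[\frac{\dot\varphi^2}{2}
-\frac{\varphi K\varphi}{2}-1+\cos\varphi-\beta\varphi\Bigr]dx,
\qquad g=\frac{e^2}{\pi\hbar Cd\,l_J\omega_p}.
\label{e1}
\end{equation}
Here $\beta=j/j_c$ is the bias, and the operator $K$ multiplies $e^{ikx}$ by $|k|$. The parameter $g\ll1$ measures the quantum fluctuations. To define the quantum theory we keep the modes with $|k|\le\Lambda$, where $\Lambda$ is much larger than the emitted wave number and $g\Lambda^{1/2}\ll1$.
\par
The plasmons have the frequency $\omega_k=(1+|k|)^{1/2}$. The static vortex is $\varphi_0=\pi+2\arctan x$. Its mass is $M=1/2g$, and the Lorentz force on it is $F=\beta/2g>0$. According to Ref.~\cite{ms}, the momentum $p=Mv$ grows from $-1/2$ to $1/2$ and then jumps back. The velocity amplitude, the frequency and the spatial swing of that motion are
\begin{equation}
v_B=g,\qquad \omega_B=2\pi F,\qquad l_B=\frac{g}{4F}.
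\label{e2}
\end{equation}
\par
Let us first show that such a motion is impossible. We close the junction into a ring of arbitrary length $L$ holding one vortex. We write $\varphi=2\pi(x-X)/L+\chi(x)$, where $\chi$ is periodic and has zero mean. Then $X$ is the vortex coordinate, and the charge of the junction is proportional to $\dot X$. Up to a constant, the Hamiltonian is $H=H_J-FX$ with
\begin{equation}
H_J=\frac{p_X^2}{2M_0}+\sum_k|k|^{1/2}n_k+U,\qquad
U=\frac{1}{4\pi g}\int(1-\cos\varphi)\,dx\ge0.
\label{e3}
\end{equation}
Here $M_0=\pi/gL$, and $n_k$ are the occupation numbers of the modes of $\chi$. All Cooper pair tunneling processes are contained in $U$.
\par
The operator $U$ is unchanged by a simultaneous shift of $X$ and $\chi$. Therefore, as for a polaron \cite{llp}, $H_J$ commutes with the total momentum $P=p_X+\sum_kkn_k$, and $P(t)=P(0)+Ft$. Put $v_\Lambda=\Lambda^{-1/2}$. Since $|k|^{1/2}\ge v_\Lambda k$ and $p_X^2/2M_0\ge v_\Lambda p_X-M_0v_\Lambda^2/2$, we have $H_J\ge v_\Lambda P-M_0v_\Lambda^2/2$. Conservation of $H$ now gives
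\begin{equation}
\langle X(t)-X(0)\rangle=\frac{\langle H_J(t)-H_J(0)\rangle}{F}
\ge v_\Lambda t-{\rm const}.
\label{e4}
\end{equation}
This holds for every $g$, every $L$ and every initial wave packet of finite energy, so the vortex cannot oscillate about a fixed point. The step that fails in Ref.~\cite{ms} is the elastic impact. The states with $p=\pm1/2$ have equal energies but different momenta, and the matrix element of $U$ between them vanishes. The velocity can jump only if a plasmon takes up the momentum.
\par
Let a vortex with the velocity $v\ll1$ emit a plasmon with the wave number $\kappa$ in an infinite junction. The velocity falls by $2g\kappa$, and energy conservation requires
\begin{equation}
\bar v\equiv v-g\kappa=\frac{\omega_\kappa}{\kappa}.
\label{e5}
\end{equation}
The Landau threshold, which is the least $v$ allowed by Eq.~(\ref{e5}), corresponds to $\kappa=(2g)^{-2/3}$. We work well above it, in the range
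\begin{equation}
1\ll\kappa\ll g^{-1/2},\qquad v\approx\kappa^{-1/2}.
\label{e6}
\end{equation}
The rate will turn out to fall exponentially with the wave number, so the second root of Eq.~(\ref{e5}), $k\approx v/g$, can be ignored.
\par
To find the emission rate we begin with the classical wake of a steadily moving vortex. The bias that sustains the motion is quadratic in the wake amplitude and can be dropped. Writing $x$ for $x-vt$ and $\varepsilon=v^2$, we have
\begin{equation}
\varepsilon\varphi''+K\varphi+\sin\varphi=0.
\label{e7}
\end{equation}
The wave number of the wake obeys $\varepsilon\kappa^2=1+\kappa$. Its group velocity is close to $v/2$, so the wake lies behind the vortex. Its amplitude is smaller than any power of $\varepsilon$. We find it by matching near the singularity $x=i$ of $\varphi_0$, using the method of Ref.~\cite{beyond}.
\par
The first correction in $\varphi=\varphi_0+\varepsilon\varphi_1+\dots$ satisfies
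\begin{equation}
D\varphi_1=\frac{4x}{(1+x^2)^2},\qquad D=K+1-\frac{2}{1+x^2}.
\label{e8}
\end{equation}
We put $\varphi_1=2\int_0^\infty h(k)\sin kx\,dk$. Multiplication by $2/(1+x^2)$ is a convolution with $e^{-|k|}$. Thus Eq.~(\ref{e8}) becomes $(1+k)h-y=ke^{-k}$, where $y(k)$ is the decaying solution of $y-y''=2h$ with $y(0)=0$. Substitution shows that
\begin{equation}
y=e^{-k}\Bigl[(1+k)\ln(1+k)-\frac k2\Bigr],\qquad
h=e^{-k}\Bigl[\ln(1+k)+\frac{k}{2(1+k)}\Bigr].
\label{e9}
\end{equation}
\par
Near the singularity we introduce $s$ and $u$ by $x=i(1-\varepsilon s)$ and $e^u=-2e^{i\varphi}/\varepsilon$. The function $\varphi_0$ gives $e^u\approx s$. The large $k$ part of $h$ gives $i\varepsilon\varphi_1\approx[\ln(\varepsilon s)+\gamma-1/2]/s$, where $\gamma$ is Euler's constant. Hence for $1\ll s\ll\varepsilon^{-1/2}$
\begin{equation}
e^u=s+\ln(\varepsilon s)+\gamma-\tfrac12+o(1).
\label{e10}
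\end{equation}
The singular part of $\varphi$ consists of the harmonics $e^{-ikx}$ with $k>0$, on which $K$ acts as $i\,d/dx$. The other harmonics are analytic in the upper half plane and contribute terms of order one to Eq.~(\ref{e7}). The terms of order $1/\varepsilon$ give the local equation
\begin{equation}
u_{ss}+u_s=e^{-u}.
\label{e11}
\end{equation}
\par
Let us regard $R=u_s$ as a function of $w=e^{-u}$. Then $R=w+wRR'$, and the series $R=\sum_{n\ge1}a_nw^n$ is determined by
\begin{equation}
a_1=1,\qquad a_n=\frac n2\sum_{i=1}^{n-1}a_ia_{n-i}.
\label{e12}
\end{equation}
The first ten coefficients are 1, 1, 3, 14, 85, 621, 5236, 49680, 521721 and 5994155 \cite{oeis}. The first two of them reproduce the logarithm in Eq.~(\ref{e10}). The linearized equation $\delta R=w(R\,\delta R)'$ has the solution
$$
\delta R\propto w^{-2}e^{-1/w}\bigl(1-3w-\tfrac52w^2-\tfrac{27}2w^3-\dots\bigr).
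$$
It fixes the late terms of the series up to a constant $S$ \cite{dingle},
\begin{equation}
a_n\sim S\Bigl[(n+1)!-3\,n!-\tfrac52(n-1)!-\tfrac{27}2(n-2)!-\dots\Bigr].
\label{e13}
\end{equation}
This constant is not zero. Indeed, Eq.~(\ref{e12}) gives $a_n\ge n(a_{n-1}+a_{n-2})$ for $n\ge5$, and $(n+1)!$ satisfies the same relation with equality. Starting from $a_3$ and $a_4$, we get $a_n\ge\frac{7}{60}(n+1)!$ by induction. Equation~(\ref{e13}) with $n=10$ yields $S\approx0.22$.
\par
The solution with no wave ahead of the vortex is the Borel sum of this series on the forward side of the imaginary $x$ axis. The Borel sum of $\sum(n+1)!\,w^n$ is $\int_0^\infty te^{-t}(1-wt)^{-1}dt$. On crossing the axis, where $w>0$, its pole adds the term $\delta R=\pm2\pi iSw^{-2}e^{-1/w}$. This term varies as $e^{-s}$, so $\delta u\approx-\delta R$. Using Eq.~(\ref{e10}) we obtain
\begin{equation}
|\delta\varphi|=2\pi Se^{1/2-\gamma}\,\varepsilon^{-1}se^{-s}.
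\label{e14}
\end{equation}
Away from the singularity we substitute $\delta\varphi=b(x)e^{-i\kappa x}$ in the linearized Eq.~(\ref{e7}). To leading order $b'=2ib/(1+x^2)$, so $b=B(1+ix)/(1-ix)$. Near $x=i$ this wave equals $Be^\kappa e^{-s}\varepsilon s/2$, which has the form (\ref{e14}) and determines $|B|$. The singularity at $x=-i$ supplies the conjugate wave. The amplitude of the wake is therefore
\begin{equation}
A=2|B|=8\pi Se^{1/2-\gamma}\,\kappa^2e^{-\kappa}.
\label{e15}
\end{equation}
The wake has the energy density $\omega_\kappa^2A^2/8\pi g$, and its length grows at the rate $v/2$. Dividing the radiated power by $\omega_\kappa$, we find the number of plasmons emitted per unit time,
\begin{equation}
W=\frac{A^2}{16\pi g}=\frac{\alpha}{2g}\,\kappa^4e^{-2\kappa},
\qquad \alpha=8\pi S^2e^{1-2\gamma}\approx1.0.
\label{e16}
\end{equation}
\par
Let us now show that Eq.~(\ref{e16}) is also the quantum rate in the range (\ref{e6}), provided $\kappa$ is taken from Eq.~(\ref{e5}). Following Goldstone and Jackiw \cite{gj}, we take the matrix element of the equation of motion between the vortex states with momenta $p$ and $p-k$. Their energies differ by $k\bar v$, where $\bar v$ is the mean of their velocities. If only one--vortex intermediate states are kept in $\sin\varphi$, products of fields become convolutions in $k$. The form factor $\langle p-k|\varphi|p\rangle$ then obeys the Fourier transform of Eq.~(\ref{e7}) with $v=\bar v$. Its residue at the pole $\omega_k=k\bar v$ is the emission amplitude, and the same residue determines the classical wake. The golden rule thus gives Eq.~(\ref{e16}). Three effects have been left out.
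\par
First, the velocities in the factors of a convolution, and in the density of final states, differ from $\bar v$ by amounts of order $g\kappa$. By Eq.~(\ref{e9}) the velocity enters the form factor through $v^2k\ln k$. The relative error is therefore of order $g\kappa^{3/2}\ln\kappa\ll1$.
\par
Second, there are zero point fluctuations. They are governed by the operator $D$, whose modes \cite{as} are easily checked. Besides the zero mode $\varphi_0'$, they are $x/(1+x^2)$ with the frequency 1, and the waves $e^{ikx}(1+ix)/(1-ix)$, $k>0$, and their conjugates with the frequency $\omega_k$. The waves have unit modulus. Their contribution to $\langle\delta\varphi^2\rangle$ is the same as without the vortex and only renormalizes $j_c$. The localized mode adds $4gx^2/(1+x^2)^2$, which is a fluctuation of the vortex width $l$ with $\langle\delta l^2\rangle=g$. Since the amplitude contains $e^{-\kappa l}$, it acquires the factor $1+g\kappa^2/2$. More generally, no mode has more than a simple pole at $x=\pm i$. Each loop thus brings a factor $g$ and at most two inverse powers of the distance $1/\kappa$ from the singularity. The expansion parameter is $g\kappa^2\ll1$.
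\par
Third, the vortex could create a second plasmon or excite its width. Since $\omega_k$ is concave for $k>0$ and $\omega_0=1$, the total momentum transfer $k$ would have to satisfy $k\bar v\ge\omega_k+1$. It would then exceed $\kappa$ by at least about $2\kappa^{1/2}$. The amplitude contains $e^{-k}$, so these processes are suppressed by $\exp(-4\kappa^{1/2})$, up to powers of $\kappa$.
\par
Let us now consider the driven motion. The acceleration detunes a resonance in a time of order $(\beta\kappa)^{-1/2}$, whereas the time between emissions is of order $g\kappa/\beta$. The bias $\beta$ is exponentially small in $\kappa$, while we are concerned with $g\sim\kappa^{-5/2}$ or larger. The emissions are then well separated events. An emitted plasmon falls behind and is not reabsorbed. The momentum therefore grows at the rate $F$ and makes random jumps $p\to p-\kappa$ at the rate $W(p)$.
\par
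The motion takes place near the momentum $p_0$ at which $\kappa W=F$. From now on $\kappa$ denotes the wave number at this point, which by Eq.~(\ref{e16}) is the large root of
\begin{equation}
\frac{j}{j_c}=\alpha\kappa^5e^{-2\kappa}.
\label{e17}
\end{equation}
We introduce $\xi=(p-p_0)/\kappa$ and $\tau=Ft/\kappa$. The velocity changes by $2g\kappa\xi$, and Eq.~(\ref{e5}) gives $d\kappa/dv\approx-2\kappa^{3/2}$. Hence the emitted wave number is $\kappa-\mu\xi/2$, where
\begin{equation}
\mu=8g\kappa^{5/2}.
\label{e18}
\end{equation}
Thus $\xi$ grows with unit speed and jumps by $-1$ at the rate $e^{\mu\xi}$. The terms dropped in the exponent are of order $\mu/\kappa$ and $\mu^2/\kappa$. Both are small in the range (\ref{e6}), although $\mu$ itself can be large. The small variation of the jump size is restored below.
\par
Let $\xi_n$ be the value of $\xi$ just before the $n$th emission. The integrals of $e^{\mu\xi}$ from $\xi_n-1$ to $\xi_{n+1}$ are independent exponential random variables $\eta_{n+1}$ with unit mean. For $Z_n=e^{\mu\xi_n}/\mu$ this means
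\begin{equation}
Z_{n+1}=qZ_n+\eta_{n+1},\qquad q=e^{-\mu}.
\label{e19}
\end{equation}
The initial value is forgotten as $q^n$, and the distribution of $Z_n$ tends to that of $Z=\sum_{i\ge0}q^i\eta_i$. This random variable is familiar from approximate counting and from exponential functionals of the Poisson process \cite{count}. Its Laplace transform has the partial fraction expansion
\begin{equation}
\langle e^{-zZ}\rangle=\prod_{i\ge0}\frac{1}{1+q^iz}
=\sum_{i\ge0}\frac{c_i}{1+q^iz},\qquad
c_i=\prod_{r\ge0,\;r\ne i}\frac{1}{1-q^{r-i}}.
\label{e20}
\end{equation}
The coefficients decay as $q^{i(i+1)/2}$, and setting $z=0$ shows that their sum is 1. Inverting term by term, we get $\langle Z^\nu\rangle=\Gamma(1+\nu)\sum_ic_iq^{i\nu}$. For $\nu=-2\pi im/\mu$ with integer $m$ we have $q^\nu=1$. Therefore
\begin{equation}
J_m\equiv\langle e^{-2\pi im\xi_n}\rangle
=\mu^{-2\pi im/\mu}\,\Gamma\Bigl(1-\frac{2\pi im}{\mu}\Bigr).
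\label{e21}
\end{equation}
\par
The $n$th emission occurs at the time $\tau_n=n-1-\xi(0)+\xi_n$. The emission times thus form a regular lattice with random displacements that do not accumulate. We assume that the initial spread of the momentum is small compared with $\kappa$. After the transient, Poisson summation gives the mean emission rate $J(\tau)=\sum_mJ_m\exp\{2\pi im[\tau+\xi(0)]\}$. We integrate $d\langle\xi\rangle/d\tau=1-J$ and use $|\Gamma(1+ia)|^2=\pi a/\sinh\pi a$. This gives our main result,
\begin{equation}
\langle v(t)\rangle=v_{\rm dc}-\frac{2\kappa v_B}{\pi}
\sum_{m=1}^\infty\frac1m
\Bigl[\frac{2\pi^2m/\mu}{\sinh(2\pi^2m/\mu)}\Bigr]^{1/2}
\sin(m\omega t+\theta_m),
\label{e22}
\end{equation}
where $\omega=2\pi F/\kappa$ and $\theta_m=2\pi m\xi(0)+\arg J_m$. The drift velocity is fixed by the energy balance, $v_{\rm dc}\approx\omega_\kappa/\kappa$.
\par
Equation~(\ref{e22}) covers the crossover from classical to quantum motion. For $\mu\ll1$ the oscillating part is of order $\exp(-\pi^2/\mu)$, and Eq.~(\ref{e17}) is the current--velocity relation of a steady flow. The oscillations set in at $\mu\sim\pi^2$, {\it i.e.}, at $\kappa\sim g^{-2/5}$, which lies inside the range (\ref{e6}). For large $\mu$ we have $J_m\to1$, and the series sums to a sawtooth between $v_{\rm dc}-\kappa v_B$ and $v_{\rm dc}+\kappa v_B$. In ordinary units the frequency $\omega$, the velocity amplitude $v_a$ and the swing $l_a$ in the drifting frame are then
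\begin{equation}
\begin{gathered}
\omega=\frac{\omega_B}{\kappa}=\frac{2\pi^2jdl_J}{e\kappa},\qquad
v_a=\kappa v_B=\frac{\kappa e^2}{\pi\hbar Cd},\\
l_a=\kappa^2l_B=\frac{\kappa^2e^3}{4\pi^2\hbar Cd^2jl_J}.
\end{gathered}
\label{e23}
\end{equation}
The formulae of Ref.~\cite{ms} correspond to the formal choice $\kappa=1$, $v_{\rm dc}=0$. In the capacitor picture of that work, the charge of the vortex drops in each period by $2\kappa e$ instead of $2e$.
\par
The line width comes from the variation of the recoil, $\kappa-\mu\xi_n/2$. It changes the $n$th step of the lattice of emission times from 1 to $1-\ln(\mu Z_n)/2\kappa$. The mean of this correction shifts the frequency slightly, while its fluctuations accumulate. After $N\gg1$ periods the emission time has the variance $N\sigma^2/4\kappa^2$, where
\begin{equation}
\sigma^2=\sum_{n=-\infty}^{\infty}{\rm Cov}(\ln Z_0,\ln Z_n).
\label{e24}
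\end{equation}
The sum converges because $Z_n$ depends on $Z_0$ only through $q^nZ_0$. By the central limit theorem the first harmonic loses its phase as $\exp(-\pi^2\sigma^2N/2\kappa^2)$, so the line is a Lorentzian. For large $\mu$ the $Z_n$ are independent exponential variables, and $\sigma^2=\pi^2/6$. The full width at half maximum is thus given by
\begin{equation}
\frac{\Delta\omega}{\omega}=\frac{\pi\sigma^2}{2\kappa^2}
\;\longrightarrow\;\frac{\pi^3}{12\kappa^2}\qquad(\mu\gg1).
\label{e25}
\end{equation}
Note that the prefactor in Eq.~(\ref{e16}) affects Eqs.~(\ref{e22})--(\ref{e25}) only through $\kappa$, on which it acts logarithmically.
\par
For an estimate we take the data of Ref.~\cite{ms}: $\lambda=3\times10^{-5}$~cm, $d=10^{-6}$~cm, $C=4\times10^7$~cm$^{-1}$ and $j_c=10^5$~A/cm$^2$. They give $l_J\approx1.5\times10^{-4}$~cm, $\omega_p\approx2.6\times10^{12}$~s$^{-1}$ and $g\approx4.6\times10^{-3}$. For $j/j_c=10^{-4}$ we find $\kappa\approx10.5$, $\mu\approx13$, and
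\begin{equation}
\omega\approx2\times10^{10}\ {\rm s}^{-1},\quad
v_{\rm dc}\approx10^8\ {\rm cm/s},\quad
v_a\approx2\times10^7\ {\rm cm/s},\quad
\frac{\Delta\omega}{\omega}\approx0.02.
\label{e26}
\end{equation}
The first harmonic has about 0.8 of its ideal sawtooth value. Since $g\kappa^2\approx0.5$ here, these numbers give only the orders of magnitude. The vortex travels about 0.5~mm per period, and the junction has to be much longer than this. The plasmon energy, about 70~K, must lie below the pair breaking threshold, and the resistive friction must be small compared with the Lorentz force.
\par
To summarize, momentum conservation forbids single pair Bloch oscillations of a vortex in a uniform Josephson junction. A weakly biased vortex emits single plasmons periodically, and their recoil produces sawtooth oscillations of its velocity about a steady drift. The wave form, the frequency, the amplitude and the line width are given by Eqs.~(\ref{e22}), (\ref{e23}) and (\ref{e25}), with $\kappa$ fixed by the bias through Eq.~(\ref{e17}).

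\end{document}
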